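\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{nicefrac}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\nnR}{\mathbb{R}_{\geq 0}}
\newcommand{\ind}{\mathbf{1}}

\title{Impossibility Result and Improved Algorithm for Online Submodular Maximization in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximization of a monotone submodular function subject to a partition matroid constraint whose parts arrive online in a uniformly random order. The optimal offline ratio is $1-\nicefrac1e$, and the greedy algorithm attains this ratio when the parts are drawn with replacement. Under random order, greedy is known to be $0.5096$-competitive and to fall short of $1-\nicefrac1e$, which leaves open whether another algorithm can match the offline ratio. We show that {\bf no algorithm can}: regardless of its running time, no randomized online algorithm is $(1-\nicefrac1e-10^{-6})$-competitive. This remains true if the algorithm may keep any prescribed number of candidates from every part and choose among them at the end. On the positive side, we give an exponential time non-oblivious algorithm that is $0.58$-competitive for weighted coverage functions.
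\end{abstract}

\section{Introduction}

As an offline problem, maximizing a non-negative monotone submodular function subject to a matroid constraint is by now very well understood. Fisher et al.~\cite{FNW78} proved that the greedy algorithm gives $\nicefrac12$-approximation. C{\u a}linescu et al.~\cite{CCPV11} reached $1-\nicefrac1e$, which is optimal~\cite{NW78}. Building on the non-oblivious local search of Filmus and Ward~\cite{FW14}, Buchbinder \& Feldman~\cite{BF24} showed that $1-\nicefrac1e-\eps$ can be obtained deterministically, and Terao~\cite{Ter26} reduced the number of queries needed for this ratio to nearly linear.

All the algorithms that get close to $1-\nicefrac1e$ see the whole instance before they commit to any element. The greedy algorithm does not need that. For a partition matroid, it can process the parts one at a time, choose irrevocably one element from each, and still guarantee $\nicefrac12$. The resulting online problem generalizes online Submodular Welfare Maximization~\cite{LLN06}, in which a part lists the ways to allocate one item. When the order of the parts is adversarial, Kapralov et al.~\cite{KPV13} showed that no efficient algorithm beats $\nicefrac12$ unless $\mathrm{NP}=\mathrm{RP}$, even for coverage functions.

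Kapralov et al.\ also showed that stochastic arrivals restore the offline ratio. In our language, their argument goes as follows. Let $f$ be the objective, let $n$ be the number of parts, and let $o_p$ be the element of an optimal solution $OPT$ in part $p$. Every set $A$ obeys
\begin{equation}\label{eq:greedy}
 \sum_{p=1}^n [f(A\cup\{o_p\})-f(A)]\geq f(OPT)-f(A)\enspace.
\end{equation}
Suppose that $n$ parts are drawn uniformly \emph{with} replacement, and that one element may be taken on every arrival. Then each greedy step closes, in expectation, a $1/n$ fraction of the gap to $f(OPT)$, which leads to the ratio $1-\nicefrac1e$.

Drawing \emph{without} replacement, i.e., a uniformly random order, has proved much harder to analyze. Korula et al.~\cite{KMZ18} showed that greedy is $0.5052$-competitive for welfare maximization in this model. Buchbinder et al.~\cite{BFFG20} improved the bound to $0.5096$ and extended it to all partition matroids. They also proved that, in this generality, greedy is no better than $0.576$-competitive. That leaves the question of whether \emph{some} online algorithm matches the offline ratio under random order. To the best of our knowledge, no impossibility result below $1-\nicefrac1e$ was known, and $0.5096$ is the best known guarantee, even for coverage functions.

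\subsection{Our Contribution}

Our main theorem answers the above question in the negative. It applies also to algorithms that may postpone their decisions. We say that an algorithm uses \emph{shortlists of size $c$} if it keeps up to $c$ elements of each part when this part arrives, and picks its output among the kept elements after seeing the entire instance. Online algorithms are the case $c=1$.

\begin{theorem}\label{thm:hard}
No randomized online algorithm is $(1-\nicefrac1e-10^{-6})$-competitive for maximizing a non-negative monotone submodular function subject to a partition matroid constraint whose parts arrive in a uniformly random order. This holds with no restriction on running time or on the number of value queries. It holds also for algorithms using shortlists of size $c$, where $c$ is an arbitrary function of the number of parts.
\end{theorem}

Thus, random order is strictly harder than both the offline problem and arrivals with replacement. The statement about shortlists covers algorithms with preemption. It also covers streaming algorithms whose memory is bounded by any function of the rank, when each part appears contiguously in the stream.

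To explain the proof, notice that an online algorithm can collect only those terms of Inequality~\eqref{eq:greedy} that belong to future parts. We force \emph{every} algorithm to make these terms smaller than the terms of the past parts. Our ground set consists of many \emph{teams}, one of which is the optimal solution. We start from a standard coverage function, similar to the partition systems of Feige~\cite{Fei98}, in which elements of one team are disjoint and elements of different teams are independent. As is common in streaming lower bounds (see, e.g.,~\cite{FNSZ20}), the optimal team is hidden among many indistinguishable decoys. These known ingredients give the bound $1-\nicefrac1e$.

The new ingredient is a quality of teams that cannot be observed in time. Every team has a set of \emph{friendly} parts, and its elements overlap slightly less with elements of these parts. The optimal team is friendly with all parts. However, whether a team is friendly with part $p$ has no effect on the objective before $p$ arrives. An online algorithm can therefore select teams that are friendly with the past, but it cannot identify the few that are also friendly with the future. The central component of the proof is Proposition~\ref{prop:function}, which realizes this idea by a monotone submodular function.

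Our second result shows that, for weighted coverage functions, it is possible to get well above $\nicefrac12$.

\begin{theorem}\label{thm:alg}
There exists a randomized online algorithm that is $0.58$-competitive for maximizing a weighted coverage function subject to a partition matroid constraint whose parts arrive in a uniformly random order.
\end{theorem}

Theorem~\ref{thm:alg} applies, in particular, to welfare maximization with coverage valuations, and to edge-weighted online bipartite matching with free disposal. For the latter problem, the best ratio we know of is the $0.5368$ of Blanc and Charikar~\cite{BC21} (which holds in any order). Whenever a part arrives, our algorithm solves a program over all the parts seen so far, and treats the new part as a random one among them. This scheme is due to Kesselheim et al.~\cite{KRTV13}. As in the non-oblivious algorithms of~\cite{BF24,FW14}, the objective of the program is an auxiliary function. Ours measures the gain that each part would have had if it had arrived last, and penalizes gains that concentrate on the same items.

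These results have three limitations. The gap in Theorem~\ref{thm:hard} is very small, so the theorem does not locate the optimal ratio. Its instances are not welfare maximization instances, so it does not rule out the ratio $1-\nicefrac1e$ for that special case. Finally, the algorithm of Theorem~\ref{thm:alg} takes exponential time.

\subsection{Additional Related Work}

Random order has also been useful offline. Before the work of~\cite{BF24}, the best deterministic ratio for a general matroid was $0.5008$~\cite{BFG23}, and it was obtained by derandomizing a greedy algorithm with a random order of choices. For some special objectives, the ratio $1-\nicefrac1e$ is known to be attainable online under random order. An example is budgeted allocation with small bids~\cite{GM08}.

In a different family of models, single elements rather than parts arrive in a random order. Abdi et al.~\cite{ABHM26} recently studied the submodular secretary problem, in which elements must be accepted or rejected on arrival. Shortlists were introduced in this context by Agrawal et al.~\cite{ASS19}, who used them to get $1-\nicefrac1e-\eps$ for a cardinality constraint. Buchbinder et al.~\cite{BFLS26} gave semi-streaming algorithms for matroid constraints under random order. Theorem~\ref{thm:hard} does not apply to these models, because it relies on the elements of a part arriving together.

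\paragraph{Paper Structure.} Section~\ref{sec:prelim} defines the problem. Section~\ref{sec:hard} constructs the hard functions and proves Theorem~\ref{thm:hard}. Section~\ref{sec:alg} presents the algorithm for coverage functions and proves Theorem~\ref{thm:alg}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]\triangleq\{1,\dotsc,n\}$, and use $S+u$ and $S-u$ for $S\cup\{u\}$ and $S\setminus\{u\}$. A function $f\colon 2^\cN\to\nnR$ is \emph{monotone} if $f(S+u)\geq f(S)$ for every $S$ and $u$. It is \emph{submodular} if
\[
 f(S+u)+f(S+v)\geq f(S)+f(S+u+v)
\]
for every set $S$ and distinct elements $u,v\notin S$.

In our problem, the ground set $\cN$ is partitioned into non-empty parts $\cN_1,\dotsc,\cN_n$, and a set is \emph{feasible} if it contains at most one element of each part. We identify a part with its index. The parts arrive in a uniformly random order, and $P_t\subseteq[n]$ denotes the set of the first $t$ parts to arrive. The algorithm knows $n$. At time $t$, it knows the elements of the parts in $P_t$ and the value of $f$ on every set of these elements. It must then choose at most one element of the new part (or at most $c$ elements, if it uses shortlists). The algorithm is \emph{$\rho$-competitive} if its output $A$ obeys $\bE[f(A)]\geq\rho\cdot f(OPT)$ on every instance, where $OPT$ is a feasible set maximizing $f$. By monotonicity, we may assume that both $A$ and $OPT$ contain exactly one element of each part.

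The function $f$ is a \emph{weighted coverage function} if there are a finite set $\Omega$ of \emph{items}, weights $w_i\geq0$ for $i\in\Omega$, and sets $C(u)\subseteq\Omega$ for $u\in\cN$, such that $f(S)$ is the total weight of $\bigcup_{u\in S}C(u)$. Items covered by exactly the same arrived elements can be merged, and the weights of the merged items can be recovered from the values of $f$ by inclusion-exclusion. Hence, we may assume that the algorithm sees the sets $C(u)$ of the arrived elements and the weights of the items in them.

\section{Impossibility Result}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. Section~\ref{ssc:function} defines a family of monotone submodular functions, and Section~\ref{ssc:analysis} shows that every algorithm does badly on a random member of this family. Throughout, $n\geq10^7$ is a multiple of $4$, and
\[
 \gamma\triangleq10^{-4}\enspace,\qquad \tau\triangleq4\cdot10^{-6}\enspace.
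\]

\subsection{The Objective Function}\label{ssc:function}

A \emph{type} is a pair $(D,F)$ of subsets of $[n]$ such that
\begin{equation}\label{eq:type}
 |F|\geq n/2\enspace,\qquad\text{and}\qquad F=[n]\ \text{ whenever }\ |D|>3n/4\enspace.
\end{equation}
Fix a finite set of \emph{teams}, and a type $(D_j,F_j)$ for every team $j$. Team $j$ consists of the elements $(j,p)$ for $p\in D_j$, and the element $(j,p)$ belongs to part $p$. The set $F_j$ is the set of friendly parts of team $j$. For two elements $u=(j,p)$ and $v=(j',q)$ of different teams, let
\[
 K(u,v)\triangleq\gamma\cdot\big(3-2\cdot\ind[q\in F_j]-2\cdot\ind[p\in F_{j'}]\big)\in[-\gamma,3\gamma]\enspace.
\]

We now define the objective. Let every team $j$ independently draw a uniformly random $p_j\in[n]$. For a set $S$ of elements, let $R(S)\triangleq\{(j,p)\in S\mid p=p_j\}$. This random set contains at most one element of each team. Define
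\[
 \pi(S)\triangleq\Pr[R(S)=\varnothing]\enspace,\qquad
 G(S)\triangleq\pi(S)+\sum_{\{u,v\}\subseteq S}K(u,v)\cdot\Pr[R(S)=\{u,v\}]\enspace,
\]
where the sum is over unordered pairs from different teams. Our objective function is
\[
 f(S)\triangleq1-\max\{G(S),\tau\}\enspace.
\]

\begin{proposition}\label{prop:function}
The function $f$ is non-negative, monotone and submodular. Furthermore, for every $P\subseteq[n]$, the restriction of $f$ to the elements of the parts in $P$ is determined by the pairs $(D_j\cap P,F_j\cap P)$.
\end{proposition}

The second statement is immediate from the definition of $K$. To prove the first one, we begin by computing the differences of $G$. If the team of $u$ has no element in a set $B$, let
\[
 L(u,B)\triangleq\sum_{v\in B}K(u,v)\cdot\Pr[R(B)=\{v\}]\enspace.
\]
Suppose that $X$ is a subset of a single team that has no element in $B$, and let $x=|X|/n$. Conditioning on the draw of this team gives $\pi(B\cup X)=(1-x)\cdot\pi(B)$ and
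\begin{equation}\label{eq:recG}
 G(B\cup X)=(1-x)\cdot G(B)+\frac1n\sum_{v\in X}L(v,B)\enspace.
\end{equation}
In the same way, if $u$ belongs to another team with no element in $B$, then
\begin{equation}\label{eq:recL}
 L(u,B\cup X)=(1-x)\cdot L(u,B)+\frac{\pi(B)}{n}\sum_{v\in X}K(u,v)\enspace.
\end{equation}

\begin{observation}\label{obs:diff}
Let $S$ be a set, and let $u,v\notin S$ be distinct elements.
\begin{enumerate}
\item If $B$ is obtained from $S$ by deleting the elements of the team of $u$, then
\[
 G(S+u)-G(S)=-\tfrac1n\cdot[G(B)-L(u,B)]\enspace.
\]
\item The quantity $G(S+u+v)-G(S+u)-G(S+v)+G(S)$ is zero if $u$ and $v$ belong to the same team. Otherwise, it equals
\[
 \tfrac1{n^2}\cdot[G(B)-L(u,B)-L(v,B)+K(u,v)\cdot\pi(B)]\enspace,
\]
where $B$ is obtained from $S$ by deleting the elements of both teams.
\end{enumerate}
\end{observation}
\begin{proof}
The first part follows from Equation~\eqref{eq:recG}. Its right hand side does not depend on which elements of the team of $u$ are in $S$, and this settles the second part when the teams coincide.

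Suppose that the teams differ, and let $B'$ be $S$ without the team of $u$. By the first part, the quantity in question is $-1/n$ times the change in $G(B')-L(u,B')$ caused by adding $v$ to $B'$. By Equations~\eqref{eq:recG} and~\eqref{eq:recL}, this addition changes $G(B')$ by $[L(v,B)-G(B)]/n$, and it changes $L(u,B')$ by $[K(u,v)\cdot\pi(B)-L(u,B)]/n$.
\end{proof}

The next lemma bounds $L(u,B)$ by a small multiple of $\pi(B)$, even when $\pi(B)$ is zero because $B$ contains a full team. This is the reason for the two conditions in~\eqref{eq:type}.

\begin{lemma}\label{lem:L}
If the team of $u$ has no element in $B$, then $L(u,B)\leq12\gamma\cdot\frac{|B|}{n}\cdot\pi(B)$.
\end{lemma}
\begin{proof}
For every team $j$, let $X_j$ be the set of its elements in $B$, and let $x_j=|X_j|/n$. We claim that
\begin{equation}\label{eq:team}
 \frac1n\sum_{v\in X_j}K(u,v)\leq12\gamma\cdot x_j(1-x_j)\enspace.
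\end{equation}
If $F_j\neq[n]$, then $x_j\leq\nicefrac34$, and the left hand side is at most $3\gamma x_j\leq12\gamma x_j(1-x_j)$.

Suppose now that $F_j=[n]$. Then $K(u,v)=-\gamma$ if the part of $v$ is friendly for the team of $u$, and $K(u,v)=\gamma$ otherwise. The elements of $X_j$ lie in distinct parts, and at most $n/2$ parts are not friendly for the team of $u$. Hence, the first case applies to at least $\max\{0,|X_j|-n/2\}$ elements of $X_j$. The left hand side of Inequality~\eqref{eq:team} is therefore at most $\gamma\cdot\min\{x_j,1-x_j\}\leq2\gamma x_j(1-x_j)$, which completes the proof of the claim.

Since $\pi(B)=\prod_j(1-x_j)$, we get
\[
 L(u,B)=\sum_j\Big[\prod_{j'\neq j}(1-x_{j'})\Big]\cdot\frac1n\sum_{v\in X_j}K(u,v)\leq12\gamma\cdot\pi(B)\cdot\sum_jx_j\enspace.\qedhere
\]
\end{proof}

To get the right signs in Observation~\ref{obs:diff}, we also need $G(B)$ to be large compared to $\gamma\cdot\pi(B)$. The following lemma shows that this can fail only where $f$ is truncated.

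\begin{lemma}\label{lem:safe}
Assume that $G(S)>\tau$, and let $B$ be obtained from $S$ by deleting all the elements of some teams. Then $|S|\leq13n$ and $G(B)\geq313\gamma\cdot\pi(B)$.
\end{lemma}
\begin{proof}
Let $y=|S|/n$, and let $nx_j$ be the number of elements of team $j$ in $S$. Then $\pi(S)\leq e^{-y}$, and
\[
 \Pr[|R(S)|=2]\leq\sum_{j<j'}x_jx_{j'}\cdot e^{-(y-x_j-x_{j'})}\leq\frac{y^2}{2}\cdot e^{2-y}\enspace.
\]
Since $K\leq3\gamma$, this gives $G(S)\leq e^{-y}(1+12\gamma y^2)$. The last expression is decreasing in $y$, and it is less than $3\cdot10^{-6}<\tau$ for $y=13$. Thus, $|S|\leq13n$.

Assume towards a contradiction that $G(B)<313\gamma\cdot\pi(B)$. Since $K\geq-\gamma$, we have $G(B)\geq\pi(B)-\gamma$, and therefore $\pi(B)\leq\gamma/(1-313\gamma)$. Add the deleted teams back to $B$ one at a time. Every intermediate set $B'$ obeys $|B'|\leq13n$ and $\pi(B')\leq\pi(B)$. By Equation~\eqref{eq:recG} and Lemma~\ref{lem:L}, adding to $B'$ the $xn$ elements of the next team yields a set whose $G$ value is at most
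\[
 (1-x)\cdot G(B')+x\cdot156\gamma\cdot\pi(B)\enspace.
\]
Hence, the value of $G$ never exceeds $313\gamma\cdot\pi(B)$ during this process. In particular,
\[
 G(S)\leq\frac{313\gamma^2}{1-313\gamma}<3.3\cdot10^{-6}<\tau\enspace,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:function}]
Let $H(S)\triangleq\max\{G(S),\tau\}$. To prove monotonicity, we need to show that $H(S+u)\leq H(S)$ for $u\notin S$. This is clear if $G(S+u)\leq\tau$. Otherwise, let $B$ be $S$ without the team of $u$. Applying Lemma~\ref{lem:safe} to $S+u$, and then Lemma~\ref{lem:L}, gives
\[
 G(B)\geq313\gamma\cdot\pi(B)\qquad\text{and}\qquad L(u,B)\leq156\gamma\cdot\pi(B)\enspace.
\]
By Observation~\ref{obs:diff}, it follows that $H(S+u)=G(S+u)\leq G(S)\leq H(S)$. Thus, $f$ is monotone. It is also non-negative because $f(\varnothing)=0$.

To prove submodularity, we need to show that, for distinct $u,v\notin S$,
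\[
 H(S)+H(S+u+v)\geq H(S+u)+H(S+v)\enspace.
\]
If $G(S+u)\leq\tau$, this holds since $H(S+u+v)\geq\tau=H(S+u)$ and $H(S)\geq H(S+v)$. The case $G(S+v)\leq\tau$ is symmetric. In the remaining case, $H$ agrees with $G$ on the two sets on the right hand side. As $H\geq G$ everywhere, it suffices to show that the quantity in the second part of Observation~\ref{obs:diff} is non-negative. It is zero when $u$ and $v$ belong to the same team. Otherwise, Lemma~\ref{lem:safe} (applied to $S+u$) and Lemma~\ref{lem:L} show that it is at least $(313-156-156-1)\cdot\gamma\cdot\pi(B)/n^2=0$.
\end{proof}

\subsection{Analysis of Online Algorithms}\label{ssc:analysis}

Fix an algorithm that uses shortlists of size $c$, and let $M\triangleq10^7\cdot cn\cdot4^n$. Our instance has exactly
\[
 M^{2n-|D|-|F|}
\]
teams of every type $(D,F)$. The names of the teams are known in advance, but the types are assigned to the names by a uniformly random bijection. The single team of type $([n],[n])$ is a feasible set on which $G$ is zero. Hence, $f(OPT)=1-\tau$ for every assignment.

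We call $(D_j\cap P_t,F_j\cap P_t)$ the \emph{trace} of team $j$ at time $t$. By Proposition~\ref{prop:function}, we only strengthen the algorithm by revealing to it, at time $t$, the traces of all the teams. We fix the arrival order and the random bits of the algorithm. The elements kept at time $t$ are then a function of the traces at time $t$. Let
\[
 m_t\triangleq\begin{cases}n/2&\text{if }t\leq n/2\enspace,\\ t&\text{if }n/2<t\leq3n/4\enspace,\\ n&\text{if }t>3n/4\enspace.\end{cases}
\]
A type $(D,F)$ is \emph{typical at time $t$} if $D\subseteq P_t$ and $|F|\leq m_t$.

\begin{lemma}\label{lem:typical}
With probability at least $1-10^{-7}$, for every $t\in[n]$, each element kept at time $t$ belongs to a team whose type is typical at time $t$.
\end{lemma}
\begin{proof}
Condition on the traces of all the teams at time $t$. This fixes the elements kept at this time, and the assignment of types is uniform among the assignments consistent with the traces. Therefore, the type of any fixed team is distributed over the types having its trace, with probabilities proportional to their multiplicities.

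We claim that for every type $(D,F)$ that is not typical at time $t$, there is a type with the same trace whose multiplicity is at least $M$ times larger. If $D\not\subseteq P_t$, then $(D\cap P_t,F)$ is such a type. Otherwise, $|F|>m_t$. This implies that $|D|\leq t\leq3n/4$ and $|F|>\max\{t,n/2\}$. Thus, $F$ contains a part outside of $P_t$, and removing this part from $F$ preserves both the conditions in~\eqref{eq:type} and the trace. This proves the claim.

It follows that each type that is not typical has conditional probability at most $1/M$. There are at most $4^n$ types and at most $cn$ kept elements, so the lemma follows from the union bound.
\end{proof}

\begin{lemma}\label{lem:value}
If the event of Lemma~\ref{lem:typical} holds, then the output $A$ obeys $f(A)\leq1-\nicefrac1e-6.8\cdot10^{-6}$.
\end{lemma}
\begin{proof}
The set $A$ contains one element of each part. Let $j_t$ be the team of its element in the part arriving at time $t$. Since $D_{j_t}\subseteq P_t$, team $j_t$ has no element in any later part. Therefore, the teams $j_1,\dotsc,j_n$ are distinct, and
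\[
 G(A)=\Big(1-\frac1n\Big)^n+\Big(1-\frac1n\Big)^{n-2}\cdot\frac1{n^2}\sum_{\{u,v\}\subseteq A}K(u,v)\enspace.
\]
The elements of $A$ lie in distinct parts. Hence, among the $n-1$ pairs that contain the element of team $j_t$, the indicator referring to $F_{j_t}$ equals $1$ in at most $|F_{j_t}|\leq m_t$ pairs. We also have
\[
 \sum_{t=1}^nm_t=\frac{n^2}4+\Big(\frac{5n^2}{32}+\frac n8\Big)+\frac{n^2}4=\frac{21n^2}{32}+\frac n8\enspace.
\]
Together, these facts give
\[
 \sum_{\{u,v\}\subseteq A}K(u,v)\geq\gamma\cdot\Big[3\binom n2-2\sum_{t=1}^nm_t\Big]=\gamma\cdot\Big[\frac{3n^2}{16}-\frac{7n}4\Big]\enspace.
\]
Using $(1-1/n)^{n-1}\geq\nicefrac1e$ and $n\geq10^7$, we now get
\[
 G(A)\geq\frac1e\cdot\Big[1-\frac1n+\gamma\Big(\frac3{16}-\frac7{4n}\Big)\Big]\geq\frac{1+1.86\cdot10^{-5}}e\geq\frac1e+6.8\cdot10^{-6}\enspace.
\]
The lemma follows since $f(A)\leq1-G(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
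The function $f$ is at most $1$. Thus, Lemmata~\ref{lem:typical} and~\ref{lem:value} imply that
\[
 \bE[f(A)]\leq1-\nicefrac1e-6.7\cdot10^{-6}<(1-\nicefrac1e-10^{-6})\cdot(1-\tau)\enspace,
\]
where the expectation is over the assignment of types. This holds for every arrival order and every choice of the random bits of the algorithm. Hence, there is a fixed assignment for which the same bound holds in expectation over the order and the random bits. For this assignment, $f$ is non-negative, monotone and submodular by Proposition~\ref{prop:function}, and $f(OPT)=1-\tau$.
\end{proof}

\begin{remark}\label{rem:coverage}
Setting $\gamma=\tau=0$ gives the function $f(S)=\Pr[R(S)\neq\varnothing]$, which is a weighted coverage function whose items are the outcomes of the draws $p_j$. The above argument then bounds the competitive ratio by $1-(1-1/n)^n+10^{-7}$, and the last term can be made arbitrarily small by increasing $M$. Thus, the constant in Theorem~\ref{thm:alg} cannot be raised above $1-\nicefrac1e$, even by an exponential time algorithm.
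\end{remark}

\section{Algorithm for Coverage Functions}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. We present the algorithm in Section~\ref{ssc:alg} and analyze it in Section~\ref{ssc:ratio}. We may assume that $n$ exceeds any fixed constant. Indeed, the algorithm can add dummy parts, each holding one element that covers nothing, and simulate their arrival at uniformly random positions.

\subsection{The Algorithm}\label{ssc:alg}

For $s\in[0,1]$, let
\[
 b(s)\triangleq\frac{47}{50}-\frac{1-s}5-\frac{(1-s)^2}{12}\qquad\text{and}\qquad\zeta(s)\triangleq\frac{3s}4\enspace.
\]
Notice that $0<b(s)<1$. For $k\in[n]$, we write $b_k\triangleq b(k/n)$ and $\zeta_k\triangleq\zeta(k/n)$. For $z\geq0$, we define
\[
 \theta_k(z)\triangleq\min\big\{1,\;b_k\cdot\max\{0,z+1-2\zeta_k\}\big\}\qquad\text{and}\qquad U_k(z)\triangleq\int_0^z[1-\theta_k(x)]\,dx\enspace.
\]
One can think of $\theta_k(z)$ as a price that grows with the demand $z$ for an item. The function $U_k$ is concave, differentiable and non-decreasing.

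For every set $P$ of arrived parts and every item $i$, the algorithm computes a number $\phi^P_i$, starting from $\phi_i^\varnothing\triangleq1$. This number turns out to be the probability that $i$ remains uncovered when the parts of $P$ are processed in a random order. A \emph{plan} $y$ for $P$ specifies a distribution $y_p$ over $\cN_p$ for every $p\in P$. We denote by $y_{p,i}$ the probability that an element drawn from $y_p$ covers item $i$, and define
\[
 z_i^P(y)\triangleq\sum_{p\in P}\phi_i^{P-p}\cdot y_{p,i}\enspace.
\]
Our algorithm appears as Algorithm~\ref{alg:main}. Ties in Line~\ref{line:plan} are broken by a fixed rule, so that $y^P$ depends on the set $P$ but not on the order in which its parts arrived. The algorithm solves one convex program for every set of parts.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Non-Oblivious Online Selection}}\label{alg:main}
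\For{$t=1$ \KwTo $n$}{
 Let $q$ be the part that arrives at time $t$.\;
 \For{every set $P\subseteq P_t$ containing $q$, in a non-decreasing order of size}{
  Let $y^P$ be a plan for $P$ maximizing $\sum_{i\in\Omega}w_i\cdot U_{|P|}(z^P_i(y))$.\label{line:plan}\;
  For every item $i$, let $z^P_i\gets z^P_i(y^P)$ and $\phi^P_i\gets\frac1{|P|}\big[\sum_{p\in P}\phi_i^{P-p}-z^P_i\big]$.\label{line:phi}\;
 }
 Add to the solution $A$ an element drawn from $y^{P_t}_q$.\;
}
\Return $A$.
\end{algorithm}

\begin{observation}\label{obs:prob}
Let $P$ be a set of $k\geq1$ parts. Conditioned on $P_k=P$, item $i$ is covered for the first time at time $k$ with probability $z^P_i/k$, and it is uncovered after time $k$ with probability $\phi^P_i$. In particular, $\phi_i^P\in[0,1]$, and
\[
 \bE[f(A)]=\sum_{k=1}^n\frac1k\cdot\bE\Big[\sum_{i\in\Omega}w_i\cdot z_i^{P_k}\Big]\enspace.
\]
\end{observation}
\begin{proof}
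We use induction on $k$. Conditioned on $P_k=P$, the part arriving at time $k$ is uniform in $P$. If this part is $p$, then the parts of $P-p$ arrived in a uniformly random order, and so $i$ is uncovered before time $k$ with probability $\phi_i^{P-p}$. Independently of that, the element chosen at time $k$ covers $i$ with probability $y^P_{p,i}$. Averaging over $p\in P$ proves both statements.
\end{proof}

\subsection{Competitive Ratio}\label{ssc:ratio}

For a set $P$ of size $k$, let $\theta^P_i\triangleq\theta_k(z^P_i)$. Let $\Omega^*$ be the set of items covered by $OPT$. For every $i\in\Omega^*$, fix a part $p(i)$ whose element in $OPT$ covers $i$. Our first lemma lower bounds the value of the algorithm by a sum of per-item contributions.

\begin{lemma}\label{lem:items}
It holds that $\bE[f(A)]\geq\sum_{i\in\Omega^*}w_i\cdot J_i$, where
\[
 J_i\triangleq\sum_{k=1}^n\frac1k\cdot\bE\Big[z_i^{P_k}\cdot\theta_i^{P_k}+\ind[p(i)\in P_k]\cdot\phi_i^{P_k-p(i)}\cdot(1-\theta_i^{P_k})\Big]\enspace.
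\]
\end{lemma}
\begin{proof}
Fix a non-empty set $P$ of parts, and let $y^*$ be the plan that chooses the element of $OPT$ in every part of $P$. Since $y^P$ is a maximizer, the derivative of the objective of Line~\ref{line:plan} at $y^P$ in the direction $y^*-y^P$ is non-positive. Therefore,
\[
 \sum_{i\in\Omega}w_i(1-\theta_i^P)\cdot z_i^P\geq\sum_{i\in\Omega}w_i(1-\theta_i^P)\cdot z_i^P(y^*)\geq\sum_{i\in\Omega^*:\,p(i)\in P}w_i(1-\theta^P_i)\cdot\phi_i^{P-p(i)}\enspace,
\]
where the second inequality uses $\theta_i^P\leq1$. Add $\sum_{i\in\Omega}w_iz_i^P\theta_i^P$ to the leftmost side, and add only the terms of this sum with $i\in\Omega^*$ to the rightmost side. The inequality is preserved because all the terms are non-negative. The lemma now follows from Observation~\ref{obs:prob}.
\end{proof}

It remains to lower bound $J_i$. We use one estimate for the times before $p(i)$ arrives, and another for the later times.

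\begin{observation}\label{obs:price}
For every $k\in[n]$, $z\geq0$ and $\phi\in[0,1]$,
\begin{align}
 z\cdot\theta_k(z)&\geq b_k\cdot(z-\zeta_k^2)\enspace,\label{eq:before}\\
 z\cdot\theta_k(z)+\phi\cdot(1-\theta_k(z))&\geq\phi\cdot[1-b_k(1-\zeta_k)^2]\enspace.\label{eq:after}
\end{align}
\end{observation}
\begin{proof}
If $\theta_k(z)=1$, then Inequality~\eqref{eq:before} holds because $b_k\leq1$. Otherwise,
\[
 z\cdot\theta_k(z)\geq b_k\cdot(z+z^2-2\zeta_kz)\geq b_k\cdot(z-\zeta_k^2)\enspace.
\]
The left hand side of Inequality~\eqref{eq:after} is at least $\phi\cdot[1-(1-z)\theta_k(z)]$, since $\phi\leq1$. The product $(1-z)\theta_k(z)$ is non-positive if $z\geq1$ or $\theta_k(z)=0$. Otherwise, it is at most $b_k(1-z)(z+1-2\zeta_k)\leq b_k(1-\zeta_k)^2$.
\end{proof}

The next lemma records the two properties of our parameters that we need. Let $a(s)\triangleq(1-s)\cdot b(s)$.

\begin{lemma}\label{lem:param}
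For every $s\in[0,1]$, it holds that $1+a'(s)-b(s)(1-\zeta(s))^2\geq0$. Additionally,
\[
 a(0)-\int_0^1\frac{a(s)\zeta(s)^2}{s}\,ds>0.5802\enspace.
\]
\end{lemma}
\begin{proof}
Let $r=1-s$. Then $a'(s)=-0.94+0.4r+r^2/4$ and $1-\zeta(s)=(1+3r)/4$. Expanding, we get
\begin{align*}
 16\cdot[1+a'(s)-b(s)(1-\zeta(s))^2]&=0.02+0.96r-\tfrac{953}{300}r^2+2.3r^3+0.75r^4\\
 &\geq r\cdot(0.96-3.37r+3.05r^2)\geq0\enspace.
\end{align*}
The first inequality uses $r^4\geq r^3-r^2/4$, and the second one holds since $3.37^2<4\cdot0.96\cdot3.05$. For the second part of the lemma, notice that $a(0)=197/300$ and
\[
 \int_0^1\frac{a(s)\zeta(s)^2}s\,ds=\frac9{16}\int_0^1r(1-r)\Big(\frac{47}{50}-\frac r5-\frac{r^2}{12}\Big)dr=\frac9{16}\cdot\frac{163}{1200}<0.07641\enspace.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:J}
For every $i\in\Omega^*$, it holds that $J_i\geq0.5802-O(1/n)$, where the hidden constant is absolute.
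\end{lemma}
\begin{proof}
For $0\leq k\leq n-1$, let $h_k$ be the expectation of $\phi_i^Q$ over a uniformly random set $Q\subseteq[n]-p(i)$ of size $k$. Then $h_0=1$ and $h_k\in[0,1]$. We also set $h_n\triangleq0$ and $a_k\triangleq a(k/n)$, so that $a_n=0$. Let us split term number $k$ of $J_i$ according to whether $p(i)\in P_k$.

The event $p(i)\in P_k$ has probability $k/n$. Conditioned on it, $P_k-p(i)$ is a uniformly random subset of $[n]-p(i)$ of size $k-1$. By Inequality~\eqref{eq:after}, this event contributes to $J_i$ at least
\[
 \frac{h_{k-1}}n\cdot[1-b_k(1-\zeta_k)^2]\enspace.
\]

The event $p(i)\notin P_k$ has probability $1-k/n$. Assume that $k<n$, and condition on this event. Then $P_k$ is a uniformly random subset of $[n]-p(i)$ of size $k$, and removing a random part from it gives a uniformly random subset of size $k-1$. Thus, Line~\ref{line:phi} shows that the conditional expectation of $z_i^{P_k}/k$ is $h_{k-1}-h_k$. By Inequality~\eqref{eq:before}, this event contributes at least
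\[
 a_k\cdot(h_{k-1}-h_k)-\frac{a_k\zeta_k^2}k\enspace.
\]
This bound is valid also for $k=n$, when both the contribution and the bound are zero.

Adding up the contributions over all $k$, and summing by parts, yields
\[
 J_i\geq a_0-\sum_{k=1}^n\frac{a_k\zeta_k^2}k+\sum_{k=1}^nh_{k-1}\cdot\Big[a_k-a_{k-1}+\frac{1-b_k(1-\zeta_k)^2}n\Big]\enspace.
\]
The function $a$ is a fixed polynomial, and hence $a_k-a_{k-1}=a'(k/n)/n\pm O(n^{-2})$. By the first part of Lemma~\ref{lem:param}, the last sum is therefore at least $-O(1/n)$. The other sum is a Riemann sum of the polynomial $a(s)\zeta(s)^2/s$, so it differs from the corresponding integral by $O(1/n)$. The second part of Lemma~\ref{lem:param} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Add enough dummy parts to make the error term of Lemma~\ref{lem:J} at most $0.0002$. Lemmata~\ref{lem:items} and~\ref{lem:J} then give $\bE[f(A)]\geq0.58\cdot\sum_{i\in\Omega^*}w_i=0.58\cdot f(OPT)$.
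\end{proof}

\section{Conclusion}

We have shown that a random arrival order does not suffice for matching the offline ratio of monotone submodular maximization subject to a partition matroid constraint, even with unlimited computation and long shortlists. The optimal competitive ratio now lies in $[0.5096,\,1-\nicefrac1e-10^{-6}]$ for general monotone submodular functions, and in $[0.58,\,1-\nicefrac1e]$ for weighted coverage functions.

Several questions remain. Our hard function is a small perturbation of a coverage function, and it is natural to ask how far the ratio can drop under larger perturbations. Our construction also uses the fact that the element chosen from a part and the optimal element of this part are evaluated by one common function. In welfare maximization they usually belong to different bidders, and the ratio $1-\nicefrac1e$ may still be attainable there. Finally, we do not know whether this ratio is attainable for coverage functions, or whether the guarantee of Theorem~\ref{thm:alg} can be obtained in polynomial time.

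\end{document}
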